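# Kreweras walks avoiding a quadrant: a short proof by symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bousquet-Mélou proved that the generating functions of Kreweras, reverse Kreweras and double Kreweras walks avoiding a quadrant are algebraic, of degrees 96, 96 and 256, and computed them. Her proof imports the solutions of three quadrant models and uses computer algebra. We give a self-contained proof that needs neither. One substitution exchanges the two unknown series of the problem, so their sum and product are polynomials of small degree in an explicit rational function. The formulas and the exact degrees then follow by hand.

## 1. Results and earlier work

We count walks that start at $(0,0)$ and stay in $\{(i,j): i\ge0\text{ or }j\ge0\}$. The steps $\leftarrow,\downarrow,\nearrow$ have weight $p$, and the steps $\rightarrow,\uparrow,\swarrow$ have weight $q$. The *Kreweras*, *reverse* and *double* models are $(p,q)=(t,0)$, $(0,t)$ and $(t,t)$.

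Let $C_{i,j}\in\mathbb Q[[t]]$ count the walks ending at $(i,j)$, and put
$$C(x,y)=\sum_{i,j} C_{i,j}x^iy^j,\qquad C_-(x)=\sum_{i>0}C_{-i,0}x^i,\qquad D(x)=\sum_{i\ge0}C_{i,i}x^i .$$
The last two series lie in $\mathbb Q[x][[t]]$. Let $V=2t+\cdots$ be the power series with $V=t(2+V^3)$.

**Theorem 1.** *For the Kreweras model,*
$$\bigl(1-t(1/x+1/y+xy)\bigr)C(x,y)=1-\tfrac tyC_-(1/x)-\tfrac txC_-(1/y).$$
*With $H(x)=\left(\frac1x+V-\frac{2x}V\right)\sqrt{1-V\frac{4+V^3}4x+\frac{V^2}4x^2}$, we have*
$$2\Bigl(\frac txC_-(x)+x-\frac1{2t}\Bigr)^2=\frac{(1-V^3)^{3/2}}{V^2}+(1-xV)^2\Bigl(\frac1{V^2}-\frac1x\Bigr)+H(x),$$
$$\frac{(1-tx)^2-4t^2/x}2\Bigl(xD(x)+\frac1t\Bigr)^2=\frac{(1-V^3)^{3/2}}{V^2}+(1-xV)^2\Bigl(\frac1{V^2}-\frac1x\Bigr)-H(x).$$

For all three models, define
$$E(x)=\frac{1+qx^2-q/x}{p+qx},\qquad \delta(x)=(E-x)^2-\frac4x,\qquad \varphi(x)=\frac{p+qx}{x}C_-(x)+\frac q2C_{0,0},$$
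$$R=E-2x-2\varphi,\qquad T=1+x(p+qx)D,\qquad I=R^2,\qquad J=\delta T^2 .$$
The last two left-hand sides in Theorem 1 are $I/2$ and $J/2$. In each model, $C$ is recovered from $R$ by equation (1) below.

**Theorem 2.** *Write $z=E-m$, with $m$ as follows.*

*(a) For the reverse model, put*
$$m=\frac{V(V^3-4)}8,\qquad r^2=\frac{(8+V^3)^3}{64V},\qquad U=\frac{8+20V^3-V^6-8(1-V^3)^{3/2}}{8V^2}.$$
*Then $4tC_{0,0}=4m+U$ and*
$$I+J=2z^2-Uz-r^2,\qquad (I-J)^2=r^2(r^2-2Uz+U^2).$$

*(b) For the double model, put $s=1/t$ and $B=s^2+24s+36$. Define Laurent series $n\sim s$, $d\sim s$ and $\omega\sim2s$ in $t$ by*
$$n^4=(s-6)^3(s+2),\qquad 2d^2=B+n^2,\qquad \omega^2=2d(d+n).$$
*Put $m=(s-d)/2$, $r^2=(d^2-n^2)/4$ and $A=\omega-d-n$. Then $4tC_{0,0}=2s+8+d+n-2\omega$ and*
$$I+J=2z^2-(2d-\omega)z-r^2+A^2/4,\qquad (I-J)^2=A^2\bigl((z-d)^2-r^2\bigr).$$

*In both cases the sign of $I-J$ is fixed by $I-J\sim-4x/(p+qx)$ as $t\to0$.*

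**Theorem 3.** *The degrees over $\mathbb Q(t,x,y)$ are as follows.*

| model | $C(x,y)$ | $C_-(x)$ and $D(x)$ | $C_{0,0}$ |
|---|---|---|---|
| Kreweras, reverse | 96 | 24 | 6 |
| double | 256 | 64 | 16 |

### Earlier work

Algebraicity was conjectured in [3]. Raschel and Trotignon [7] found contour integrals for these series.

The theorems above are due to Bousquet-Mélou [4, Theorems 1.1, 1.2, 5.1, 6.1]. Theorem 1 is in her form. Theorem 2 evaluates the same series as she does, with a different presentation of the constants. Her proof builds a pair of Tutte invariants from $I$ and $J$ and compares it with invariants of a companion quadrant model. It then inserts the solution of that quadrant model from [5]. The degrees, and the constants of the reverse and double models, are found by elimination in Maple.

Elvey Price [6] later determined the nature of $C$ as a function of $x$ and $y$ for all small-step models, using elliptic functions. Xu [8] studies three-quadrant models through matrix boundary value problems. I know of no proof of Theorems 1–3 other than [4].

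### What is new

We keep the cut along the diagonal from [7] and the squares $I,J$ from [4]. The new observation is that a root $Y$ of the kernel *exchanges* them:
$$I(Y)=J(x),\qquad J(Y)=I(x).$$
This comes from the classical symmetry of the Kreweras kernel (see [2]). It has three consequences.

- No quadrant model is needed, and neither is the theory of decoupling and pairs of invariants. One short lemma in one variable suffices.
- No polynomial system has to be eliminated to find the constants.
- The minimal polynomial of $R$ is visible, so the exact degrees follow from a norm argument.

The main theorem [4, Theorem 1.1] needs only Sections 2, 3 and the Kreweras case of Section 5. The paper [4] also gives asymptotic corollaries and revisits three models whose nature was already known. We do not treat those.

**Conventions.** Constants are Puiseux series in $t$. The symbols $O$, $o$, $\sim$ and the word "valuation" refer to $t\to0$. The symbol $O_x$ refers to the expansion at $x=0$.

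## 2. The exchange relations

Put $a=1/x$, $b=1/y$ and $c=xy$, so that $abc=1$. The kernel is symmetric in $a,b,c$:
$$K=1-pe_1-qe_2,\qquad e_1=a+b+c,\qquad e_2=ab+bc+ca .$$
Build the walks step by step, and subtract the steps that enter the negative quadrant. For $F=cC$ this gives
$$KF=c-\varphi(a)-\varphi(b).\tag{1}$$
For $q=0$ this is the first identity of Theorem 1.

Give $x^iy^j$ the degree $j-i$, so that $a,b,c$ have degrees $1,-1,0$. Let $F_k$ be the part of $F$ of degree $k$. Let $\pi$ be the operator that keeps the terms of positive degree and half of those of degree $0$.

We have $F_0=cD(c)$, and $aF_{-1}=bF_1$ by diagonal symmetry. Hence
$$\pi\bigl((a+b)F\bigr)=(a+b)\,\pi F+\tfrac12(a-b)F_0 .$$
Now $K=1-pc-q/c-(p+qc)(a+b)$. Applying $2\pi$ to (1) and adding $b-a$ to both sides gives
$$2K\,\pi F+(b-a)\,T(c)=e_1-2a-2\varphi(a).\tag{2}$$
Since $x^iy^j=a^{j-i}c^j$, the series $\pi F$ lies in $\mathbb Q[a,c][[t]]$. So in (2) we may substitute for $a$ and $c$ any nonzero series of nonnegative valuation, with $b=1/(ac)$.

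The equation $K=0$ is equivalent to $e_1=E(c)$. By symmetry, it implies
$$e_1=E(a)=E(b)=E(c),\qquad \delta(c)=(a-b)^2.\tag{3}$$
So when such a substitution cancels $K$, equation (2) becomes $R(a)=(b-a)T(c)$. Squaring gives
$$I(a)=J(c).\tag{4}$$

From now on $x$ is a fresh variable. Let $Y\in t\,\mathbb Q[x,1/x][[t]]$ be the solution of
$$Y=(p+qx)(1/x+Y^2)+(px+q/x)Y .$$
Then $K$ vanishes at $(a,c)=(x,Y)$ and, by symmetry, also at $(a,c)=(Y,x)$. Therefore
$$\boxed{\,I(x)=J(Y),\qquad J(x)=I(Y).\,}\tag{5}$$

Define
$$\lambda(x)=E(x)\quad\text{if }q\ne0,\qquad\qquad \lambda(x)=\frac1x+\frac xt-x^2\quad\text{if }q=0.$$
When $K=0$, each of $\lambda(a),\lambda(b),\lambda(c)$ equals $e_1$ in the first case and $e_2$ in the second. Thus $\lambda(Y)=\lambda(x)$.

Let $\mathbb A$ be the ring $\mathbb Q[x][[t]]$ with $t$, $x$ and $p+qx$ inverted. It contains $I$, $J$ and $\lambda$. Its elements have Laurent expansions at $x=0$ over $\mathbb Q((t))$, and can be evaluated at any nonzero series of positive valuation. The next lemma is a one-variable form of Tutte's invariant lemma (compare [1]).

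**Lemma.** *If $f\in\mathbb A$ and $f(Y)=f(x)$, then $f$ is a polynomial in $\lambda$ over $\mathbb Q((t))$.*

*Proof.* The pole of $\lambda$ at $x=0$ is simple if $p\neq0$ and double if $p=0$. After subtracting a polynomial in $\lambda$, we may assume that $f=\kappa/x+g(x)$, where $g(0)=0$, $\kappa\in\mathbb Q((t))$, and $\kappa=0$ unless $p=0$. If $p=0$, then $1/Y=1/t-1/x-xY$. So in all cases the hypothesis reads
$$2\kappa/x+g(x)-\kappa/t=g(Y)-\kappa xY .$$
Suppose that $f\ne0$, and let $\nu$ be the smaller of the valuations of $\kappa$ and $g$. On the left, the coefficient of $t^\nu$ is a nonconstant function of $x$. On the right it is zero, because $Y=O(t)$ and $g(0)=0$. This is a contradiction. ∎

By (5) and the lemma, **$I+J$, $IJ$ and $(I-J)^2$ are polynomials in $\lambda$.** Their degrees can be read from their poles at $x=0$.

To find their roots, call $\xi$ *singular* if $K$ vanishes at the triple $(\xi,\xi,\xi^{-2})$, that is, if
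$$p(2\xi+\xi^{-2})+q(\xi^2+2/\xi)=1 .$$
Call $\xi$ *small* if its valuation is positive, and *large* if it is negative. Taking $a=c=\xi$ in (4), or $a=b=\xi$ in (3), we get
$$I(\xi)=J(\xi)\quad\text{for small singular }\xi,\qquad J(\xi^{-2})=0\quad\text{for large singular }\xi.\tag{6}$$
For singular $\xi$, expanding $x^3-e_1x^2+e_2x-1$ gives
$$(x-\xi)^2(x-\xi^{-2})=\bigl(\lambda(x)-\lambda(\xi)\bigr)\cdot\begin{cases}-x&\text{if }q=0,\\ x(p+qx)/q&\text{if }q\ne0.\end{cases}\tag{7}$$
In particular $\lambda(\xi^{-2})=\lambda(\xi)$, and distinct singular points give distinct values of $\lambda$.

## 3. Proof of Theorem 1

Here $E=1/t$. At $x=0$ the series $I$ is regular and $J=-4/x+O_x(1)$. Hence $I+J=-4\lambda+\text{const}$, and $(I-J)^2$ is quadratic in $\lambda$ with leading coefficient $16$.

Since $1/t=V^2+2/V$, the singular points are the roots of
$$2\xi^3-\xi^2/t+1=(\xi-1/V)(2\xi^2-V^2\xi-V).$$
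The root $1/V$ is large. The other two, $\xi_+$ and $\xi_-$, are small, with sum $V^2/2$ and product $-V/2$. By (6) and (7),
$$\frac{(I-J)^2}{16}=\prod_\pm\bigl(\lambda-\lambda(\xi_\pm)\bigr)=\Bigl(\frac{2x^2-V^2x-V}{Vx}\Bigr)^2(1-x\xi_+^2)(1-x\xi_-^2)=H(x)^2 .$$
The pole at $x=0$ fixes the sign, so
$$\frac{I-J}4=H(x).$$

By (6) we have $J(V^2)=0$. So $I+J$ takes the value $4H(V^2)=4(1-V^3)^{3/2}/V^2$ at $x=V^2$. Using (7) with $\xi=1/V$, we obtain
$$\frac{I+J}4=H(V^2)+\lambda(V^2)-\lambda(x)=\frac{(1-V^3)^{3/2}}{V^2}+(1-xV)^2\Bigl(\frac1{V^2}-\frac1x\Bigr).$$
Adding and subtracting the last two displays proves the theorem. ∎

## 4. Proof of Theorem 2

Now $q=t$ and $\lambda=E$. At a singular point, $\lambda(\xi)=2\xi+\xi^{-2}$.

### Step 1. The singular values

There are two large singular points, of the form $\pm t^{-1/2}+O(1)$. Write their $\lambda$-values as $m\pm r$, so that $m=O(1)$ and $r^2\sim4/t$. Put $z=E-m$, and let the $z_j$ be the values of $z$ at the small singular points. We check that $m$ and $r^2$ are as stated in the theorem.

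*Reverse model.* The singular points are the roots of $(\xi-V)(\xi^2+V\xi-2/V)$. The large ones have sum $-V$ and squared difference $V^2+8/V$. They satisfy $\lambda(\xi)=(2+V^3/4)\xi+V/2+V^4/4$. This gives the stated $m$ and $r^2$. The only small point is $V$, and
$$z_1=\frac{8+20V^3-V^6}{8V^2},\qquad z_1^2-r^2=\frac{(1-V^3)^3}{V^4}.$$

*Double model.* With $\sigma=\xi+1+1/\xi$, the singular equation is $\sigma^2=s+3$. So the small points are the inverses of the large ones, and $\lambda(\xi)+\lambda(1/\xi)=s$. The difference $w=\lambda(1/\xi)-\lambda(\xi)=(\xi-1/\xi)(\sigma-3)$ satisfies
$$w^2=(\sigma-3)^3(\sigma+1)=B-8\sigma^3 .$$
The two large points have opposite values of $\sigma$ and give values $w_\pm\sim s$. Hence $w_+w_-=n^2$, $w_++w_-=2d$, and
$$B^2-n^4=64(s+3)^3.\tag{8}$$
The large points have $\lambda$-values $(s-w_\pm)/2$. This gives the stated $m$ and $r^2$, and also $z_1=d+r$ and $z_2=d-r$.

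### Step 2. Expansions

By definition,
$$I=(E-2x-2\varphi)^2,\qquad J=\bigl(E-x+(x-px^2-t)D\bigr)^2-4T^2/x .$$
As $t\to0$ we have $E\sim1/(p+qx)$, $\varphi=O(t)$ and $D=1+O(t)$. So
$$I=E^2-4xE+O(1),\qquad J=E^2+O(1).\tag{9}$$
This proves the last sentence of the theorem.

In the reverse model, $E$ has a double pole at $x=0$ and $2\varphi(0)=tC_{0,0}=tD(0)$. So
$$I=E^2-2tC_{0,0}E+O_x(1/x),\qquad J=E^2-2tC_{0,0}E+O_x(1/x).\tag{10}$$
In the double model, $E=-1/x+O_x(1)$. So
$$I=E^2-4\varphi(0)E+O_x(1),\qquad J=E^2+(4-2tC_{0,0})E+O_x(1).\tag{11}$$
Thus, as polynomials in $z$:

- $I+J$ is quadratic with leading coefficient $2$;
- $IJ$ is monic of degree $4$;
- $(I-J)^2$ has degree at most $2$, and at most $1$ in the reverse model.

### Step 3. The product

The series $x(p+qx)R$ lies in $x-t+tx\,\mathbb Q[x][[t]]$. So $R$ has a root $X=t+O(t^2)$, and $IJ=R^2J$ has a multiple zero there.

We have $E(X)=2X+2\varphi(X)=O(t)$, so $E(X)\ne m\pm r$. Differentiating $x(p+qx)E=x+tx^3-t$ gives $X(p+qX)E'(X)=1+O(t)$, so $E'(X)\neq0$. Hence $\mu=E(X)-m$ is a multiple root of the quartic $IJ$. By (6), $\pm r$ are also roots. Therefore
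$$IJ=(z^2-r^2)(z-\mu)^2,\qquad \mu\ne\pm r.\tag{12}$$

### Step 4. The sum and the difference

Substitute $z=(u+r^2/u)/2$ in our polynomials, and form the Laurent polynomial
$$G(u)=(I+J)+(z-\mu)(u-r^2/u).$$
Its leading term is $u^2$. By (12), $G(u)\,G(r^2/u)=(I-J)^2$.

Let $u\to\infty$ and use the degree bounds of Step 2. They show that $G$ has no pole at $0$, and that $G(0)=0$ in the reverse model. So $G=(u-u_1)(u-u_2)$, with $u_2=0$ in the reverse model. Taking the mean and the product of $G(u)$ and $G(r^2/u)$ gives
$$I+J=2z^2-(u_1+u_2)z-r^2+u_1u_2,\qquad (I-J)^2=\prod_{j=1,2}(r^2-2u_jz+u_j^2).\tag{13}$$

By (6), this product vanishes at each $z_j$. After relabelling, $u_j=z_j\pm\sqrt{z_j^2-r^2}$ for each $z_j$, where the square root is $\sim z_j$.

To find the signs, compare (9) with (13). We get $(u_1+u_2)E=\text{const}+O(1/t)$, so $u_1+u_2=O(1)$. A minus sign gives $u_j=O(1)$. A plus sign gives $u_j\sim2z_j$, which has negative valuation. Two plus signs cannot cancel, since $z_1\sim z_2$ in the double model. Hence
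$$u_j=z_j-\sqrt{z_j^2-r^2}.$$

In the reverse model this says $u_1=U$, and (13) gives the formulas for $I\pm J$. Comparing (13) with (10) gives $4tC_{0,0}=4m+U$.

In the double model,
$$u_1+u_2=2d-\sqrt{d^2+2dr}-\sqrt{d^2-2dr}=2d-\omega,$$
because $d^2-4r^2=n^2$. The quantities $r-u_1$ and $r+u_2$ have squares $2du_1$ and $2du_2$, and they differ by $2d-\omega$. Thus
$$2(r-u_1)(r+u_2)=2d(2d-\omega)-(2d-\omega)^2=2dA .$$
It follows that $A\sim r^2/d\sim4$ and $A^2=4u_1u_2$. Now (13) gives the formulas for $I\pm J$.

In particular $I-J=\pm AE+O_x(1)$. By (11) the coefficient of $E$ is $-4+O(t)$, so it equals $-A$. The coefficient of $E$ in $2J=(I+J)-(I-J)$ then gives
$$8-4tC_{0,0}=-4m-(2d-\omega)+A,$$
which is the stated value of $C_{0,0}$. ∎

## 5. Proof of Theorem 3

Let $L=\mathbb Q(V,\sqrt{1-V^3})$ for the Kreweras and reverse models, and $L=\mathbb Q(s,n,d,\omega)$ for the double model. By Theorems 1 and 2, $I+J$ and $IJ$ lie in $L(x)$, and $qC_{0,0}\in L$. Put $N=[L:\mathbb Q(t)]$.

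Let $\bar k$ be the algebraic closure of $\mathbb Q(t)$. Below, $\tau$ denotes an automorphism of the algebraic closure of $\mathbb Q(t,x,y)$ that fixes $t$, $x$ and $y$.

**(i) $N=6$ for the first two models, and $N=16$ for the double model.**

The first claim holds because $t=V/(2+V^3)$ has degree $3$ in $V$, and $1-V^3$ is not a square in $\mathbb Q(V)$.

In the double model, $n$ has degree $4$ over $\mathbb Q(s)$, by Eisenstein's criterion at $s+2$. At $s=-3$ we have $n^4=27^2$ and $B=-27$. Take the place of $\mathbb Q(s,n)$ where $s=-3$ and $n^2=27$. It is unramified over $\mathbb Q(s)$, and by (8), $2d^2=B+n^2$ vanishes there to order $3$. So $d$ has order $3/2$ and $\omega$ has order $3/4$. Hence $[L:\mathbb Q(s,n)]=4$.

**(ii) If $\tau$ fixes $I+J$ and $IJ$, then it fixes $L$ pointwise.**

In the Kreweras model, $\tau$ permutes the double zeros $\xi_\pm$ of $(I-J)^2$. So it fixes $V=-2\xi_+\xi_-$. By the formula for $I+J$, it also fixes $\sqrt{1-V^3}$.

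In the other two models, view $IJ$ as a polynomial in $E$. By (12), $\tau$ permutes its simple roots $m\pm r$. So $\tau$ fixes $m$, and then $u_1+u_2$ by (13). These two elements generate $L$ over $\mathbb Q(t)$:

- In the reverse model, $m=V(V/t-6)/8$ generates the cubic extension $\mathbb Q(V)$, and $U$ then gives $\sqrt{1-V^3}$.
- In the double model, they give $d$ and $\omega$, and hence $n$.

**(iii) Let $k\supseteq L$ be a field over which $x$ is transcendental. Then $R$ and $T$ have degree $4$ over $k(x)$.**

As polynomials in $\lambda$, both $(I-J)^2$ and $IJ$ have a simple root $\lambda(\xi)$ with $\xi$ singular. For the Kreweras product $IJ$, this holds because it is nonzero, has degree at most $1$, and vanishes at $\lambda(1/V)$. The other cases are visible in Sections 3 and 4.

Since $\xi$ has nonzero valuation, $\xi^{-2}\notin\{\xi,0,-1\}$. By (7), each of the two functions therefore has a simple zero in $x$. So neither is a square in $k(x)$.

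It follows that $I$ is quadratic over $k(x)$, with conjugate $J$. The norms of $R^2=I$ and $T^2=J/\delta$ are $IJ$ and $IJ/\delta^2$, which are not squares. So neither $I$ nor $J/\delta$ is a square in $k(x,I)$. This proves (iii). The minimal polynomials of $R$ and $T$ are
$$Z^4-(I+J)Z^2+IJ\qquad\text{and}\qquad Z^4-\frac{I+J}{\delta}Z^2+\frac{IJ}{\delta^2}.$$

**(iv) The degrees of $D$, $C_-$ and $C$.**

If $\tau$ fixes $R$ or $T$, it fixes the corresponding minimal polynomial over $\bar k(x)$. By (ii), it then fixes $L$. So the field generated by $R$, or by $T$, over $\mathbb Q(t,x,y)$ contains $L$. By (iii) it has degree $4N$. In particular, $D$ has degree $4N$.

Both $R$ and $\tau R$ have trace zero over $\bar k(x)$. Therefore
$$\tau R-R\in\bar k\quad\Longrightarrow\quad\tau R=R.\tag{14}$$
The series $C_-$ generates the same field as $R+qC_{0,0}$. By (14), any $\tau$ that fixes this element fixes $R$. Since $qC_{0,0}\in L$, the series $C_-$ and $R$ generate the same field. So $C_-$ has degree $4N$.

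By (1), $C$ has the same degree as $R(x)+R(y)$. Suppose that $\tau$ fixes this sum. Then $\tau R(x)-R(x)=R(y)-\tau R(y)$ is algebraic over both $\bar k(x)$ and $\bar k(y)$, so it lies in $\bar k$. By (14), $\tau$ fixes $R(x)$ and $R(y)$. Hence the sum generates $L(x,y,R(x),R(y))$.

Apply (iii) first with $k=L(y)$, and then in the variable $y$ with $k=L(x,R(x))$. The degree of $C$ is $4\cdot4\cdot N$, that is, $96$ or $256$.

**(v) The degree of $C_{0,0}$.**

By time reversal, the Kreweras and reverse models have the same $C_{0,0}$. So it suffices to treat the element $4tC_{0,0}\in L$ given by Theorem 2. It is $O(t)$. We show that its image is not $O(t)$ under any other $\mathbb Q(t)$-embedding of $L$ into Puiseux series. It then generates $L$ and has degree $N$.

In the reverse model,
$$4tC_{0,0}=\frac{8+4V^3+3V^6-8(1-V^3)^{3/2}}{8V^2}.$$
The other conjugates of $V$ are $\sim\pm t^{-1/2}$, and they make this $\sim3/(8t^2)$. Keeping $V$ and changing the sign of the square root makes it $\sim2/V^2$.

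In the double model, an embedding sends $(n,d,\omega)$ to $s\,(n_0,d_0,\omega_0)+o(s)$, where
$$n_0^4=1,\qquad 2d_0^2=1+n_0^2,\qquad \omega_0^2=2d_0(d_0+n_0).$$
If the image of $4tC_{0,0}$ is $O(t)$, then $2+d_0+n_0=2\omega_0$. The only solution is $(n_0,d_0,\omega_0)=(1,1,2)$, and these leading terms determine the original embedding. ∎
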